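\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Main result}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\Cal}{\mathcal}
\newcommand{\st}{\operatorname{st}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CODF}{\operatorname{CODF}}

\begin{document}

\title{Centrally Infinite NIP Division Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that an NIP division ring of characteristic zero need not have finite dimension over its centre, in contrast to Milliet's theorem in positive characteristic. Our examples are ordered and have distal expansions. They are interpreted in a power series ring with several commuting derivations and with analytic differential operators of infinite order, for which we prove quantifier elimination and distality.
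\end{abstract}

\maketitle

\section{Introduction}

Many model-theoretic tameness conditions force a division ring to have finite dimension over its centre. This holds for division rings definable in o-minimal fields by Otero, Peterzil and Pillay \cite{OPP}, and for superrosy division rings and those of finite burden by Hempel and Palac\'in \cite{HP}. Milliet \cite{Milliet} proved it for all NIP division rings of positive characteristic, and even for all $\mathrm{NTP}_2$ ones. His proof rests on Artin--Schreier theory and leaves open whether the same is true in characteristic zero. As far as we know, all NIP division rings in the literature, including the noncommutative ones in \cite{dElbee,Milliet}, are finite-dimensional over their centres. Here we settle the characteristic zero case in the negative.\newline

Let $n\geq 1$ and let $K$ be an $\aleph_1$-saturated, existentially closed ordered field with $2n$ commuting derivations. Split the derivations into $\partial'=(\partial_1,\dots,\partial_n)$ and $\partial''=(\partial_{n+1},\dots,\partial_{2n})$, and let them act coefficientwise on Laurent series in $h$. We denote by $D_n$ the additive group $K(\!(h)\!)$, ordered by the sign of the first nonzero coefficient, with the multiplication
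\begin{equation}\label{eq:star}
a*b=\sum_{e\in\N^n}\frac{h^{|e|}}{e!}\,(\partial')^{e}(a)\,(\partial'')^{e}(b).
\end{equation}
This is the classical star product of deformation quantization. Makar-Limanov \cite{ML} used a product of this kind to construct an algebraically closed skew field.

\begin{thmA}
$D_n$ is an ordered division ring of infinite dimension over its centre, and it has a distal expansion. In particular, $D_n$ is NIP.
\end{thmA}

\noindent The difficulty is that \eqref{eq:star} involves derivatives of every order. We handle all such operations at once: the ring $K[[h]]$, expanded by every function $\sum_k h^kp_k(x)$ in which the $p_k$ are differential polynomials over $\Q$, has a distal expansion with quantifier elimination (Theorems \ref{thm:qe} and \ref{thm:distal}). The closest earlier results are Scanlon's quantifier elimination for monotone valued differential fields \cite{Scanlon}, its distal counterpart by Kaplan and Pynn-Coates \cite{KP}, and Rideau's quantifier elimination and NIP for analytic difference valued fields \cite{Rideau}. Each of these concerns a single operator, and every term involves only finitely many of its iterates.\newline

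Our proof of distality adapts the method of Hieronymi and Nell \cite[Theorem 2.1]{HN}. They rewrite a term along an indiscernible sequence in a simpler language, using new parameters built from members of the sequence away from the distinguished position, and then shrink the sequence and induct. The functions $\lambda$ and $\st$ below are analogues of the two functions they treat. In our setting the new parameters are solutions of differential equations, and the induction is on the number of derivations. We also borrow the extraction of a dominant coefficient from analytic quantifier elimination \cite{DvdD,vdD}, the lowering of multiplicities from Hironaka's maximal contact (compare the dominant degree in \cite{ADH}), and the use of Taylor morphisms from \cite{LT}.

\subsection*{Definitions and notations} We use Simon's notion of distality \cite{Simon} in the following form; see \cite[Section 1]{HN} and \cite[Section 1.1]{ACGZ}.

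\begin{defn}
A complete theory is \emph{distal} if the following holds in its monster model. Whenever $(c_i)_{i\in\Q}$ is an indiscernible sequence of finite tuples and $(c_i)_{i\neq0}$ is indiscernible over a finite tuple $b$, the whole sequence is indiscernible over $b$.
\end{defn}

\noindent Distal theories are NIP. Real closed fields and Presburger arithmetic are distal \cite{Simon}. The theory of ordered fields with $m$ commuting derivations has a model completion $\CODF_m$, which has quantifier elimination and whose models are real closed \cite{Riviere,Tressl-UC}. Every formula is thus equivalent to an ordered field formula in finitely many derivatives of its variables, so $\CODF_m$ is distal too.\newline

\noindent Fix $m\geq1$ and an $\aleph_1$-saturated $K\models\CODF_m$, and put $O=K[[h]]$. Let $\Delta$ be the $\Q$-span of $\partial_1,\dots,\partial_m$, acting coefficientwise on $O$. The letters $V,W$ denote subspaces of $\Delta$. We fix a basis of each $V$ and write $\Theta_V$ for the set of monomials in this basis, including $1$.

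All index sets are countable, and are identified with subsets of $\N$. An element of $O^I$ is a \emph{family}, and an element of $O$ is a \emph{scalar}. We regard a finite tuple of families as one family. An \emph{analytic map} $\Phi\colon O^I\to O^{I'}$ is given by series
\[
\Phi_n\in\Q[Y_i:i\in I][[h]]\qquad(n\in I').
\]
We allow $I=\emptyset$. Analytic maps are closed under composition. For a family $t$ and a scalar $x$ we define:
\begin{itemize}
\item $\st(t)$ is the family of constant coefficients of the entries of $t$;
\item $\lambda(t)$ is the highest power of $h$ dividing all entries of $t$, and $\pi(t)=t/\lambda(t)$, with $\lambda(0)=0$ and $\pi(0)=0$;
\item $\inv(x)=\st(x)^{-1}$ if $\st(x)\neq0$, and $\inv(x)=0$ otherwise;
\item $J_Vt=(\theta t_i)_{\theta\in\Theta_V,\,i\in I}$, and $Jt=J_\Delta t$.
\end{itemize}
The \emph{$V$-operations} are the analytic maps together with $\st,\lambda,\pi,\inv$ and $J_V$. Changing the basis of $V$ changes $J_V$ by an invertible linear analytic map, so we may do so freely. If $W\subseteq V$, then $J_Wt$ is an analytic function of $J_Vt$.

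Let $\overline\Phi$ be the reduction of $\Phi$ modulo $h$. If the variables of $\Phi$ are indexed like $J_Vt$, then $V$ acts on them by $\delta Y_{\theta,i}=Y_{\delta\theta,i}$, and we put $\Phi^\sharp=(\theta\Phi_n)_{\theta,n}$. Then
\begin{equation}\label{eq:basic}
\st\Phi(t)=\overline\Phi(\st t),\qquad J_V\Phi(J_Vt)=\Phi^\sharp(J_Vt).
\end{equation}

\noindent Let $\Cal S$ be the many-sorted structure with sorts $O^I$, all the operations above, and the relations $<$ and $P_l=h^{l\N}$ $(l\geq1)$ on $O$. This structure is only an auxiliary device. Our object of study is the following one-sorted theory.

\begin{defn}
The language $\Cal L$ consists of $<$, the predicates $P_l$, and a function symbol for every term of $\Cal S$ whose variables and value are scalars. We let $T$ be the $\Cal L$-theory of $O$.
\end{defn}

\noindent Let $\Sm$ be a monster model of the theory of $\Cal S$. Its scalar sort $\M$ is a valuation ring and a monster model of $T$. We write $|x|\leq|y|$ if $x\in y\M$. Put $\K=\st(\M)$, a model of $\CODF_m$. Let $H$ be the ordered group generated by the nonzero values of $\lambda$ in the fraction field of $\M$. It is a model of Presburger arithmetic, and $H\cap\M=\lambda(\M)\setminus\{0\}$. The derivations vanish on $H\cap\M$.

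A family $t\in\Sm$ of sort $O^I$ has entries $t_i\in\M$ for $i\in I$, but \emph{it need not be determined by them}. When we describe a family entry by entry in terms of given families, we always mean the value of the corresponding analytic map. Identities between families are checked in $\Cal S$ and then hold in $\Sm$ by elementarity.

\section{Bases}

This section introduces the substructures with which we work, and shows how to enlarge them by elements of $\K$ and $H$.

\begin{defn}
A \emph{$V$-base} is a set $\Cal E\subseteq\Sm$, not necessarily small, that is closed under the $V$-operations and such that $\pi(t)$ has a unit entry for every nonzero $t\in\Cal E$. A \emph{$V$-embedding} of $\Cal E$ is an injection $\Cal E\to\Sm$ that commutes with the $V$-operations and preserves $<$, the $P_l$, and their negations.
\end{defn}

\noindent A $V$-base is a $W$-base for every $W\subseteq V$. We write $\kk_{\Cal E}$ for the field $\Cal E\cap\K$, and $H_{\Cal E}$ for the group generated by $\Cal E\cap H$. Applying $\pi$ to pairs shows that $H_{\Cal E}\cap\M\subseteq\Cal E$. Consequently, if $x\in\Cal E$ is a scalar, $\varepsilon\in H_{\Cal E}$ and $x/\varepsilon\in\M$, then $x/\varepsilon=\pi(x)\cdot\lambda(x)/\varepsilon\in\Cal E$. By quantifier elimination for $\K$ and $H$, a $\Delta$-embedding induces partial elementary maps $\kk_{\Cal E}\to\K$ and $H_{\Cal E}\to H$.

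\begin{lem}\label{lem:core}
Let $W\subseteq V$ and let $\Cal E$ be a $W$-base. Then $\Cal E^V:=\{t\in\Cal E:J_Vt\in\Cal E\}$ is a $V$-base. If $f$ is a $W$-embedding of $\Cal E$, then $\{t\in\Cal E^V:f(J_Vt)=J_Vf(t)\}$ is a $V$-base on which $f$ is a $V$-embedding.
\end{lem}
\begin{proof}
Both claims follow once we know that for each $V$-operation $\omega$, the families $\omega(t)$ and $J_V\omega(t)$ are given by terms in $J_Vt$ that involve no derivations. For $\omega(t)$ this is clear, as $t$ is a subfamily of $J_Vt$. For analytic $\omega$, use \eqref{eq:basic}. Next, $J_V$ commutes with $\st$, and with $\pi$ because $\lambda(J_Vt)=\lambda(t)$. The family $J_V\lambda(t)$ consists of $\lambda(t)$ and zeros, and $J_VJ_Vt$ repeats the entries of $J_Vt$. Finally, the derivatives of $\inv(x)$ are fixed polynomials in $\inv(x)$ and $\st(J_Vx)$.
\end{proof}

\noindent A \emph{map over $\Cal E$} is a map $F(Y)=\Phi(Y,s)$ with $\Phi$ analytic and $s\in\Cal E$. Write $\Phi_n=\sum_e\Phi_{n,e}(S)Y^e$. The family $(\Phi_{n,e}(s))_{n,e}$ is the \emph{coefficient family} of $F$, and $F$ is \emph{primitive} if this family has a unit entry. Two maps agree everywhere if and only if their coefficient families are equal, since this holds in $\Cal S$, the field $K$ being infinite. Identities between maps over $\Cal E$ can therefore be differentiated with respect to $Y$. They also remain true when each $F$ is replaced by $F^f(Y):=\Phi(Y,f(s))$ for an embedding $f$.

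\begin{lem}\label{lem:primitive}
Let $\Cal E$ be a $V$-base and let $F=\Phi(Y,s)$ be a map over $\Cal E$ that is not identically zero. Then $F=\nu G$, where $\nu\in\Cal E\cap H$ and $G$ is a primitive map over $\Cal E$ involving only monomials $Y^e$ that occur in $\Phi$.
\end{lem}
\begin{proof}
Consider the pairs $(n,e)$ with $\Phi_{n,e}\neq0$, and write $\Phi_{n,e}=h^{k(n,e)}\Gamma_{n,e}$ with $k(n,e)$ maximal. For fixed $n$ and $l$, only finitely many $e$ satisfy $k(n,e)\leq l$. Put
\[
c=(\Gamma_{n,e}(s))_{n,e},\qquad d=\big(h^{k(n,e)}\pi(c)_{n,e}\big)_{n,e}.
\]
Both families are in $\Cal E$, and $c\neq0$. As $\pi(c)$ has a unit entry, $\lambda(d)=h^l$ for some $l\in\N$. Let $c'\in\Cal E$ agree with $\pi(c)$ where $k(n,e)\geq l$, and with $\pi(d)$ elsewhere. Then
\[
G_n(Y)=\sum_e h^{\max(k(n,e)-l,\,0)}\,c'_{n,e}\,Y^e
\]
defines a map over $\Cal E$ with $F=\lambda(c)h^lG$. Its coefficient family is $\pi(d)$, so it is primitive.
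\end{proof}

\begin{rem}\label{rem:check}
We will construct bases and embeddings as follows. Suppose that $\Cal G\subseteq\Sm$ is closed under analytic maps, $\st$ and $J_V$, and that $\Cal G\cap\K$ is a field. A \emph{factorization} of $t$ is an equation $t=\nu w$ in which $\nu\in H\cap\M$ and $w$ has a unit entry. It forces $\lambda(t)=\nu$ and $\pi(t)=w$. Thus $\Cal G$ is a $V$-base if each nonzero $t\in\Cal G$ has a factorization with $\nu,w\in\Cal G$.

Suppose further that the members of $\Cal G$ are given by expressions, and that each expression $t$ is assigned a value $t^f\in\Sm$, compatibly with analytic maps, $\st$ and $J_V$. Assume that for each expression either $t=0=t^f$, or there is a factorization $t=\nu w$ in $\Cal G$ such that $t^f=\nu^fw^f$ is also a factorization. Applying this to differences shows that $t\mapsto t^f$ is well defined and injective on $\Cal G$. It then commutes with all $V$-operations. It is a $V$-embedding provided that it respects the order on $\Cal G\cap\K$ and the $P_l$ on $\Cal G\cap H$.
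\end{rem}

\noindent Let $\Cal E$ be a $\Delta$-base, let $\kk\supseteq\kk_{\Cal E}$ be a differential subfield of $\K$, and let $M\supseteq H_{\Cal E}$ be a subgroup of $H$. We denote by $\Cal E(\kk,M)$ the set of all $F(Ju,\mu)$, where $F$ is a map over $\Cal E$, and $u$ and $\mu$ are finite tuples from $\kk$ and $M\cap\M$ respectively.

\begin{thm}\label{thm:lifts}
$\Cal E(\kk,M)$ is a $\Delta$-base with field $\kk$ and group $M$. Let $f$ be a $\Delta$-embedding of $\Cal E$, and let $f_1\colon\kk\to\K$ and $f_2\colon M\to H$ be partial elementary maps extending those induced by $f$. Then there is a $\Delta$-embedding of $\Cal E(\kk,M)$ that extends $f$ and induces $f_1$ and $f_2$.
\end{thm}
\begin{proof}
We apply Remark \ref{rem:check}, assigning to $t=F(Ju,\mu)$ the value $t^f=F^f(Jf_1(u),f_2(\mu))$. The requirements concerning analytic maps, $\st$ and $J$ follow from \eqref{eq:basic}, which also gives $\Cal E(\kk,M)\cap\K=\kk$. It remains to find factorizations. We may enlarge the field and the group one after the other.\newline

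\noindent\emph{Case 1: $M=H_{\Cal E}$.} Let $t=\Phi(Ju,s)$. We first prove a variant of Tressl's structure theorem \cite{Tressl-Structure}. There are a finite tuple $u'$ from $\kk$ extending $u$, a finite tuple $v$ from $\kk_{\Cal E}$, and a set $B$ of monomials such that
\begin{itemize}
\item[(A)] the values at $Ju'$ of the monomials in $B$ are linearly independent over $\kk_{\Cal E}$,
\item[(B)] every monomial in $Ju$ is a $\Q[Jv]$-linear combination of these values.
\end{itemize}
List the entries of $Ju$ as $y_1,y_2,\dots$ according to an orderly ranking. Call an index $j$ dependent if $y_j$ is algebraic over $\kk_{\Cal E}(y_1,\dots,y_{j-1})$. By Dickson's lemma there are finitely many dependent indices, all at most $p$ say, from which every dependent index is obtained by differentiation. For each of these indices $j$, choose $Q_j\in\kk_{\Cal E}[Y_1,\dots,Y_j]$ that vanishes at $(y_1,\dots,y_j)$ while $\partial Q_j/\partial Y_j$ does not. Let $\rho\neq0$ be the product of the values of the $\partial Q_j/\partial Y_j$, and let $v$ contain the coefficients of the $Q_j$. Differentiating the equations $Q_j=0$ shows that $y_i\in\Q[Jv][y_1,\dots,y_{i-1},\rho^{-1}]$ for every dependent $i>p$. Hence every $y_i$ is a polynomial over $\Q[Jv]$ in $y_1,\dots,y_p,\rho^{-1}$ and the $y_j$ with $j>p$ not dependent. The latter are algebraically independent over $\kk_{\Cal E}(y_1,\dots,y_p)$.

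Take a monic Gr\"obner basis for the ideal of relations of $(y_1,\dots,y_p,\rho^{-1})$ over $\kk_{\Cal E}$, and add its coefficients to $v$. Put $u'=(u,\rho^{-1})$. Let $B$ consist of the products of a standard monomial for this Gr\"obner basis and a monomial in the $Y_j$ with $j>p$ not dependent. Then (A) and (B) hold.

Statement (B) is a list of differential polynomial equations over $\Q$ satisfied by $(u',v)$. Use them to rewrite each monomial in $\Phi$. This gives an analytic map $\Phi'$ involving only monomials from $B$ in its first argument. By the Ritt--Raudenbush basis theorem \cite{Kolchin}, finitely many of the equations imply all the others in $K$. So these finitely many equations imply $\Phi(Ju,s)=\Phi'(Ju',Jv,s)$, first in $\Cal S$ and then in $\Sm$. As $f_1$ preserves them, the map $F(Y)=\Phi'(Y,Jv,s)$ satisfies
\[
t=F(Ju'),\qquad t^f=F^f(Jf_1(u')).
\]
If $F$ is identically zero, then $t=0=t^f$. Otherwise write $F=\nu G$ as in Lemma \ref{lem:primitive}. For some $n$, the element $\st G_n(Ju')$ is a nontrivial $\kk_{\Cal E}$-linear combination of the values in (A). It is therefore nonzero, and so is its image $\st G_n^f(Jf_1(u'))$ under $f_1$. This gives the two factorizations.\newline

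\noindent\emph{Case 2: $\kk=\kk_{\Cal E}$.} Let $t=\Phi(\mu,s)$ with $\mu\in(M\cap\M)^p$. We may assume that no $\mu_j$ is $1$, so that $\st\mu=0$. Order $\N^p$ by setting $e\prec e'$ if $|\mu^e|>|\mu^{e'}|$, with ties broken lexicographically. This is a monomial order, and hence a well-order. Call $e,e'$ equivalent if $\mu^eH_{\Cal E}=\mu^{e'}H_{\Cal E}$, and let $B$ be the set of least elements of the classes. The complement of $B$ is closed under adding elements of $\N^p$. By Dickson's lemma it is a finite union of sets $e_i+\N^p$. For each $i$ we have
\[
\mu^{e_i}=g_i\mu^{r_i}\quad\text{with }r_i\prec e_i\text{ and }g_i\in\Cal E\cap H.
\]
Repeated use of these finitely many equations rewrites each $\mu^e$ as a monomial in the $g_i$ times some $\mu^r$ with $r\in B$. Since $f_2$ preserves the equations, we get $t=F(\mu)$ and $t^f=F^f(f_2(\mu))$ for a map $F$ over $\Cal E$ with all exponents in $B$.

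If $F$ is identically zero, we are done. Otherwise write $F=\nu_1G$ as in Lemma \ref{lem:primitive}, and choose $b_1\in B$ such that $Y^{b_1}$ has a unit coefficient in some component of $G$. Write $G=Y^{b_1}G_1+G'$, where no monomial of $G'$ is divisible by $Y^{b_1}$, and repeat with $\nu_1G'$ unless it is identically zero. By Dickson's lemma the process stops. We obtain
\[
F(Y)=\sum_{i=1}^q\nu_iY^{b_i}G_i(Y),
\]
where the $b_i\in B$ are distinct, $\nu_i\in\Cal E\cap H$, and each $G_i(0)$ has a unit entry. The elements $\nu_i\mu^{b_i}$ of $M$ are distinct by the choice of $B$. Let $\nu=\nu_j\mu^{b_j}$ be the largest one. Then $t=\nu w$, where $w=\sum_i(\nu_i\mu^{b_i}/\nu)G_i(\mu)$ lies in $\Cal E(\kk,M)$ and $\st w=\st G_j(0)$. This is a factorization. Because $f_2$ preserves the order, $t^f=\nu^fw^f$ is one as well.
\end{proof}

\section{Quasi-linear equations}

We now turn to differential equations. The first lemma says that it is enough to solve the prolonged system with the derivatives treated as independent unknowns.

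\begin{lem}\label{lem:taylor}
Let $x$ be a finite tuple of scalar variables, let $c\in\Sm$, and let $\Phi$ be analytic. If $\Phi^\sharp(y,Jc)=0$ for some family $y\in\Sm$ indexed like $Jx$, then $\Phi(Jx,Jc)=0$ has a solution in $\M$.
\end{lem}
\begin{proof}
For fixed $\Phi$ the statement is first-order, so we work in $\Cal S$. Let $K'$ be the fraction field of $K[[X_1,\dots,X_m]]$, with the derivations $\partial/\partial X_i$. Order $K'$ by giving a power series the sign of the coefficient of its lexicographically least monomial. The map $\iota(u)=\sum_{e\in\N^m}\partial^e(u)X^e/e!$ embeds $K$ into $K'$ as an ordered differential field. Let $Y,Z$ be the variables of $\Phi$. By the Leibniz rule,
\[
\tau\colon\Q[Y,Z][[h]]\to K'[[h]],\qquad \tau(\Psi)=\sum_{e\in\N^m}(\partial^e\Psi)(y,Jc)\,\frac{X^e}{e!},
\]
is a continuous $\Q[[h]]$-algebra homomorphism that commutes with the derivations. It kills each $\Phi_n$ and sends $Z_{1,j}$ to $\iota(c_j)$, where $\iota$ is applied coefficientwise. Hence the elements $\tau(Y_{1,i})$ solve $\Phi(Jx,J\iota(c))=0$ in $K'[[h]]$.

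The equation $\Phi(Jx,Jc)=0$ amounts to countably many differential polynomial equations over $K$ in the coefficients of $x$. We have solved them in an extension of $K$. As $K$ is existentially closed and $\aleph_1$-saturated, they have a solution in $K$.
\end{proof}

\noindent A \emph{quasi-linear $V$-equation} is an equation in one scalar unknown of the form
\[
Lx=w+hR(J_Vx,s),\qquad L=\sum_{\theta\in\Theta_V} l_\theta\,\theta\neq0,
\]
where the sum is finite, $l_\theta\in\K$, and $R$ is analytic. It is \emph{over $\Cal E$} if $w$, $s$ and the $l_\theta$ lie in $\Cal E$. Part (ii) of the next lemma is a formal Cauchy--Kovalevskaya argument. It is what allows us to induct on $\dim V$.

\begin{lem}\label{lem:ql}
\leavevmode
\begin{itemize}
\item[(i)] Every quasi-linear $V$-equation has a solution in $\M$.
\item[(ii)] Let $\alpha$ solve a quasi-linear $V$-equation over a $V$-base $\Cal E$. If $V=0$, then $\alpha\in\Cal E$. Otherwise $J_V\alpha=F(J_W\beta)$ for some hyperplane $W$ of $V$, some finite tuple $\beta$ of derivatives of $\alpha$, and some map $F$ over $\Cal E$.
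\end{itemize}
\end{lem}
\begin{proof}
We begin with (ii) for $V\neq0$. Let $r$ be the order of $L$. Its part of order $r$ is a nonzero polynomial function on the dual of $V$, so it does not vanish at some nonzero linear form $\xi\colon V\to\Q$. Put $W=\ker\xi$, choose $\delta$ with $\xi(\delta)=1$, and use as a basis of $V$ the basis of $W$ together with $\delta$. Then $\delta^r$ occurs in $L$, and all other monomials in $L$ have $\delta$-degree less than $r$. After dividing the equation by an element of $\kk_{\Cal E}$, we may assume that $\delta^r$ has coefficient $1$.

Put $p=J_V((l_\theta)_\theta,w,s)\in\Cal E$. Applying each $\eta\in\Theta_V$ to the equation shows that $y=J_V\alpha$ satisfies a system
\begin{equation}\label{eq:triangular}
y_{\eta\delta^r}=A_\eta(y,p)+hB_\eta(y,p)\qquad(\eta\in\Theta_V).
\end{equation}
Here $B_\eta$ is analytic, and $A_\eta$ is a polynomial over $\Q$ that involves $y_\theta$ only if $\theta$ has smaller $\delta$-degree than $\eta\delta^r$. Let $y^-$ be the subfamily of $y$ indexed by the $\theta$ of $\delta$-degree less than $r$.

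In any $h$-adically complete $\Q[[h]]$-algebra, the system \eqref{eq:triangular} has exactly one solution with prescribed $y^-$ and $p$. Indeed, given $y$, recursion on the $\delta$-degree produces a unique $\tilde y$ with $\tilde y^-=y^-$ and $\tilde y_{\eta\delta^r}=A_\eta(\tilde y,p)+hB_\eta(y,p)$. The class of $\tilde y$ modulo $h^{k+1}$ depends only on that of $y$ modulo $h^k$, so $y\mapsto\tilde y$ has a unique fixed point. Applying this in $\Q[Y^-,P][[h]]$ yields an analytic map $\Psi$. By uniqueness, \eqref{eq:triangular} implies $y=\Psi(y^-,p)$ in $\Cal S$, and hence in $\Sm$. For $y=J_V\alpha$ we have $y^-=J_W(\alpha,\delta\alpha,\dots,\delta^{r-1}\alpha)$, as required. If $V=0$, the same argument applied to the single equation $x=w+hR(x,s)$ gives $\alpha=\Psi(w,s)\in\Cal E$.

It suffices to prove (i) in $\Cal S$. Take $V=\Delta$ and $R=0$ above. The solvability of \eqref{eq:triangular} and Lemma \ref{lem:taylor} show that $L$ is surjective on $O$, and thus on $K$. In the general equation, the coefficient of $h^k$ on the right depends only on $x$ modulo $h^k$. We can therefore find the coefficients of $x$ one at a time.
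\end{proof}

\noindent A scalar-valued map $z(Y)$ over a $V$-base is \emph{regular at $a\in\M$} if $z(J_Va)$ is not a unit, but $(\partial z/\partial Y_\theta)(J_Va)$ is a unit for some $\theta\in\Theta_V$.

\begin{lem}\label{lem:root}
Let $z$ be a map over a $V$-base $\Cal E$ that is regular at $a$. Then there is $\alpha\in\M$ with $z(J_V\alpha)=0$ and $|a-\alpha|\leq|z(J_Va)|$. If $\st(a)\in\Cal E$, then every such $\alpha$ has the form $\st(a)+h\alpha_1$, where $\alpha_1$ solves a quasi-linear $V$-equation over $\Cal E$.
\end{lem}
\begin{proof}
Write $z=Z(Y,s)$ and $Z_\theta=\partial Z/\partial Y_\theta$. Let $b\in\M$ and $\varepsilon\in H\cap h\M$ satisfy $\st b=\st a$ and $|z(J_Vb)|\leq|\varepsilon|$. Taylor's formula gives an analytic $Q$ with
\[
\varepsilon^{-1}z\big(J_V(b+\varepsilon x)\big)=\varepsilon^{-1}z(J_Vb)+\sum_\theta Z_\theta(J_Vb,s)\,\theta x+\varepsilon\,Q(J_Vx,J_Vb,\varepsilon,s).
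\]
All but finitely many of the series $Z_\theta$ are divisible by $h$. So the vanishing of the right side is a quasi-linear $V$-equation, with $L=\sum_\theta\st(Z_\theta(J_Va,s))\,\theta\neq0$. It is over $\Cal E$ if $b,\varepsilon\in\Cal E$. For the first claim we may assume $z(J_Va)\neq0$; take $b=a$ and $\varepsilon=\lambda(z(J_Va))$, and use Lemma \ref{lem:ql}(i). For the second, take $b=\st a$ and $\varepsilon=h$.
\end{proof}

\section{Adjoining an element}

Here we give a criterion for extending a base, together with an embedding of it, by one scalar. It will be applied twice, first for quantifier elimination and then for distality.

Let $F$ be a primitive map over a $V$-base, in variables $(Y_\theta)_{\theta\in\Theta_V}$, and write $F_n^{(e)}$ for the partial derivatives of its components. For $a\in\M$, let $\ord_aF$ be the least $|e|$ such that $F_n^{(e)}(J_Va)$ is a unit for some $n$. This number exists, because some $F_n$ reduces modulo $h$ to a nonzero polynomial over $\K$.

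\begin{lem}\label{lem:drop}
Let $F$ be a primitive map over a $V$-base $\Cal E$ with $d=\ord_aF>0$. Then there is a map $z$ over $\Cal E$, regular at $a$, with the following property. Suppose that $a=\alpha+\varepsilon a'$, where $a'\in\M$, $\alpha\in\Cal E$, $\varepsilon\in\Cal E\cap H$ and $|\varepsilon|\leq|z(J_Va)|$. Then
\[
F(J_V\alpha+\varepsilon Y)=\nu G(Y)
\]
for some $\nu\in\Cal E\cap H$ and some primitive $G$ over $\Cal E$ with $\ord_{a'}G<d$.
\end{lem}
\begin{proof}
By the definition of $d$, some $z=F_n^{(e)}$ with $|e|=d-1$ is regular at $a$. The map $F(J_V\alpha+\varepsilon Y)$ has a nonzero derivative of order $d$, so Lemma \ref{lem:primitive} provides $\nu$ and $G$. For all multi-indices $g$,
\[
\nu\,G^{(g)}(J_Va')=\varepsilon^{|g|}F^{(g)}(J_Va).
\]
In particular, $|\nu|\geq|\varepsilon^{d-1}z(J_Va)|$. If equality holds, then $G_n^{(e)}(J_Va')$ is a unit. Otherwise $|\nu|>|\varepsilon^d|$, and no derivative of $G$ of order at least $d$ has a unit entry at $J_Va'$. In both cases $\ord_{a'}G<d$.
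\end{proof}

\noindent A \emph{rescaling} of $a$ over a base $\Cal B$ is an element $a'\in\M$ such that $a=\alpha+\varepsilon a'$ for some $\alpha\in\Cal B$ and $\varepsilon\in\Cal B\cap H$. For bases $\Cal E\subseteq\Cal G$, we say that $\Cal E$ is \emph{pure} in $\Cal G$ if every map over $\Cal E$ that vanishes at some family in $\Cal G$ vanishes at some family in $\Cal E$. This relation is transitive. Note that no derivatives are applied to the unknown family.

\begin{thm}\label{thm:criterion}
Let $\Cal B\subseteq\Cal E$ be $V$-bases and let $a\in\M$. Assume that every rescaling $a'$ of $a$ over $\Cal B$ satisfies:
\begin{itemize}
\item[(i)] $\st(a')\in\Cal B$;
\item[(ii)] for each map $z$ over $\Cal E$ that is regular at $a'$, there are $\alpha\in\Cal B$ and $\varepsilon\in\Cal B\cap H$ with $|a'-\alpha|\leq|\varepsilon|\leq|z(J_Va')|$.
\end{itemize}
Let $\Cal G$ be the set of all $F(J_Va')$, where $F$ is a map over $\Cal E$ and $a'$ is a rescaling of $a$ over $\Cal B$. Then $\Cal G$ is a $V$-base containing $\Cal E$ and $a$, and $\Cal E$ is pure in $\Cal G$. Every $V$-embedding $f$ of $\Cal E$ that fixes $\Cal B$ pointwise extends to a $V$-embedding of $\Cal G$ that fixes $a$.
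\end{thm}
\begin{proof}
Any two balls $\alpha+\varepsilon\M$ containing $a$ are nested. So of any two rescalings of $a$, one is a rescaling of the other, and finitely many members of $\Cal G$ can be written with the same $a'$. Thus $\Cal G$ is closed under analytic maps and $J_V$. By \eqref{eq:basic} and (i),
\begin{equation}\label{eq:st}
\st F(J_Va')\in\Cal E\qquad\text{and}\qquad \st F^f(J_Va')=f\big(\st F(J_Va')\big).
\end{equation}
In particular, $\Cal G$ is closed under $\st$, and $\Cal G\cap\K=\kk_{\Cal E}$.

To $t=F(J_Va')$ we assign $t^f=F^f(J_Va')$. This is compatible with passing to a further rescaling, since $f$ fixes $\Cal B$. If $F$ is identically zero, then $t=0=t^f$. Otherwise apply Lemma \ref{lem:primitive}, and then apply Lemma \ref{lem:drop} and (ii) repeatedly until the order is $0$. We obtain a rescaling $a''$ of $a'$ over $\Cal B$, say $a'=\alpha+\varepsilon a''$, and an identity
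\[
F(J_V\alpha+\varepsilon Y)=\nu G(Y)
\]
over $\Cal E$ in which $\nu\in\Cal E\cap H$ and $G(J_Va'')$ has a unit entry. So $t=\nu G(J_Va'')$ is a factorization. Applying $f$ to the identity gives $t^f=f(\nu)G^f(J_Va'')$, which is a factorization by \eqref{eq:st}. Moreover $\Cal G\cap H\subseteq\Cal E$. By Remark \ref{rem:check}, $\Cal G$ is a $V$-base and $t\mapsto t^f$ is the desired embedding.

We have also shown that a map over $\Cal E$ that vanishes at $J_Va'$ is identically zero. Let $F_1$ be a map over $\Cal E$ that vanishes at $F(J_Va')\in\Cal G$. Then $F_1\circ F$ is identically zero, so $F_1$ vanishes at $F(0)\in\Cal E$. This proves purity.
\end{proof}

\section{Quantifier elimination}

Call a base \emph{full} if it contains $\K$ and $H\cap\M$. For a $V$-base $\Cal E$, let $\Cal E[\M]_V$ be the set of all $F(J_Vb)$, where $F$ is a map over $\Cal E$ and $b$ is a finite tuple from $\M$. This set is closed under analytic maps and $J_V$. The following theorem takes the place of the Noetherianity used in \cite{DvdD}.

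\begin{thm}\label{thm:finite}
If $\Cal E$ is a full $V$-base, then $\Cal E[\M]_V$ is a $V$-base in which $\Cal E$ is pure.
\end{thm}
\begin{proof}
We use induction on $\dim V$. By Zorn's lemma, there is a maximal $V$-base $\Cal F$ such that $\Cal E\subseteq\Cal F\subseteq\Cal E[\M]_V$ and $\Cal E$ is pure in $\Cal F$. It suffices to show that $\M\subseteq\Cal F$.

First let $\alpha$ solve a quasi-linear $V$-equation over $\Cal F$. We claim that $\alpha\in\Cal F$. If $V=0$, this is Lemma \ref{lem:ql}(ii). Otherwise that lemma gives a hyperplane $W$ with $J_V\alpha\in\Cal H:=\Cal F[\M]_W$. By induction, $\Cal H$ is a $W$-base in which $\Cal F$, and hence $\Cal E$, is pure. By Lemma \ref{lem:core}, $\Cal H^V$ is a $V$-base containing $\Cal F$ and $\alpha$. It is contained in $\Cal E[\M]_V$, and $\Cal E$ is pure in it. Maximality gives $\Cal H^V=\Cal F$, proving the claim.

Now suppose that $a\in\M\setminus\Cal F$. We check the assumptions of Theorem \ref{thm:criterion} with both bases equal to $\Cal F$. Condition (i) holds because $\Cal F$ is full. Let $a'$ be a rescaling of $a$, and let $z$ be a map over $\Cal F$ that is regular at $a'$. By Lemma \ref{lem:root} and the claim, there is $\alpha\in\Cal F$ with $|a'-\alpha|\leq|z(J_Va')|$. As $a'\notin\Cal F$, we have $a'\neq\alpha$, and $\varepsilon=\lambda(a'-\alpha)$ witnesses (ii). The base $\Cal G$ of that theorem contradicts the maximality of $\Cal F$.
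\end{proof}

\begin{cor}\label{cor:U}
The set $\U$ of all $\Phi(Jb)$, with $\Phi$ analytic and $b$ a finite tuple from $\M$, is a $\Delta$-base. If $\Cal E\subseteq\U$ is a $\Delta$-base, then $\Cal E(\K,H)$ is pure in $\U$.
\end{cor}
\begin{proof}
For any such $\Cal E$, the set $\Cal E(\K,H)$ is a full $\Delta$-base by Theorem \ref{thm:lifts}, and $\Cal E(\K,H)[\M]_\Delta=\U$. So Theorem \ref{thm:finite} applies. There is at least one such $\Cal E$, namely the set of families in $\Cal S$ with entries in $\Q[[h]]$.
\end{proof}

\noindent For $X\subseteq\U$, let $\langle X\rangle_V$ be the closure of $X$ under the $V$-operations. It is contained in $\U$, and is therefore a $V$-base.

\begin{thm}\label{thm:qe}
$T$ has quantifier elimination.
\end{thm}
\begin{proof}
Let $c,c'$ be finite tuples from $\M$ with the same quantifier-free type. Let $\varphi(x,y)$ be quantifier-free, and suppose that $\M\models\varphi(a,c)$. It suffices to find $a'$ with $\M\models\varphi(a',c')$.

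We first replace $\varphi$ by equations. View the terms in $\varphi$ as terms of $\Cal S$. The truth of $\sigma=\sigma'$ and of $\sigma<\sigma'$ is determined by the sign of $\st\pi(\sigma-\sigma')$. The truth of $P_l(\sigma)$ is determined by the sign of $\st\pi(\sigma-\lambda\sigma)$ and the truth of $P_l(\lambda\sigma)$. Let $\Sigma$ be a finite set of terms that contains these terms for all atomic subformulas of $\varphi$, is closed under subterms, and contains $\lambda\sigma$ exactly when it contains $\pi\sigma$. By Corollary \ref{cor:U}, there are a finite tuple $b$ and analytic maps $\Phi_\tau$ with $\tau(a,c)=\Phi_\tau(Jb)$ for all $\tau\in\Sigma$. We record the following true equations.
\begin{itemize}
\item[(A)] The equation $b=u_0+hb_1$, where $u_0=\st b$.
\item[(B)] For each $\tau$ that is a variable, or is obtained from its subterms by an analytic map or some $J_V$, the corresponding equation for $\Phi_\tau(Jb)$.
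\item[(C)] For $\tau=\st\sigma$, the equation $\Phi_\tau(Jb)=\overline\Phi_\sigma(Ju_0)$. If $\tau$ is a scalar, also $\Phi_\tau(Jb)=u_\tau$, with $u_\tau\in\K$.
\item[(D)] For $\tau=\inv\sigma$, either $\Phi_\tau(Jb)\,\overline\Phi_\sigma(Ju_0)=1$, or the vanishing of both factors.
\item[(E)] For $\lambda\sigma\in\Sigma$, either the vanishing of $\Phi_\sigma$, $\Phi_{\lambda\sigma}$ and $\Phi_{\pi\sigma}$ at $Jb$, or
\[
\Phi_{\lambda\sigma}(Jb)=\mu_\sigma,\qquad\Phi_\sigma(Jb)=\mu_\sigma\Phi_{\pi\sigma}(Jb),\qquad b_\sigma\cdot\Phi_{\pi\sigma}(Jb)_n=1,
\]
with suitable $\mu_\sigma\in H\cap\M$, $b_\sigma\in\M$ and $n$. These exist because $\U$ is a base.
\end{itemize}
Let $d$ list $a,b,b_1$ and the $b_\sigma$, let $u$ list $u_0$ and the $u_\tau$, and let $\mu$ list the $\mu_\sigma$. By \eqref{eq:basic}, the equations take the form $\Psi(Jd,J(c,u,\mu))=0$ with $\Psi$ analytic. Suppose that $(d',c',u',\mu')$ is another solution, with $u'$ in $\K$ and $\mu'$ in $H\cap\M$. Induction on terms gives $\tau(a',c')=\Phi_\tau(Jb')$ for all $\tau\in\Sigma$. Hence $\varphi(a',c')$ holds, provided that the entries of $u'$ have the same signs as those of $u$, and the entries of $\mu'$ satisfy the same $P_l$ as those of $\mu$.

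Let $\Cal E=\langle c\rangle_\Delta$. A family $\tau(c)$ is zero exactly when the scalar $\lambda(\tau(c))$ is zero. So $c\mapsto c'$ extends to a $\Delta$-embedding $f$ of $\Cal E$. We have $\Psi^\sharp(Jd,J(c,u,\mu))=0$. By the purity in Corollary \ref{cor:U}, there is $t\in\Cal E(\K,H)$ with
\[
\Psi^\sharp(t,J(c,u,\mu))=0.
\]
Choose small $\kk$ and $M$ with $t,u,\mu\in\Cal E(\kk,M)$. By saturation of $\K$ and $H$ and Theorem \ref{thm:lifts}, $f$ extends to a $\Delta$-embedding of $\Cal E(\kk,M)$. Put $u'=f(u)$ and $\mu'=f(\mu)$. Then $\Psi^\sharp(f(t),J(c',u',\mu'))=0$, and Lemma \ref{lem:taylor} provides the required $d'$.
\end{proof}

\section{Distality}

We now apply Theorem \ref{thm:criterion} along an indiscernible sequence. As in the proof of \cite[Theorem 2.1]{HN}, the parameters needed to simplify a term at one position are obtained from members of the sequence further out.

\begin{thm}\label{thm:distal}
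$T$ is distal.
\end{thm}
\begin{proof}
Let $(c_i)_{i\in\Q}$ be an indiscernible sequence in $\M$ such that $(c_i)_{i\neq0}$ is $b$-indiscernible. Put $C=\{c_i:|i|>1\}$. Any finite set of nonzero indices can be moved outside $[-1,1]$ by reindexing. It is therefore enough to show that $c_0$ and $c_1$ have the same type over $Cb$.

Let $r_n=1+1/(n+1)$. A sequence that is indiscernible over a small set is indiscernible over some small model containing that set. So we can recursively choose small models $A_0\preceq A_1\preceq\dots\preceq\M$ such that $A_n$ contains $b$ and all $c_i$ with $|i|\geq r_n$, and $(c_i)_{0<|i|<r_n}$ is $A_n$-indiscernible. Their union $A\preceq\M$ contains $Cb$, and
\begin{itemize}
\item[($*$)] for each finite tuple $d$ from $A$, there is $r>1$ such that $(c_i)_{0<|i|<r}$ is $d$-indiscernible.
\end{itemize}
Put $\Cal A=\langle A\rangle_\Delta$. The scalars in $\Cal A$ are exactly the elements of $A$. By Theorem \ref{thm:qe}, it suffices to find a $\Delta$-embedding that fixes $A$ pointwise and sends $c_1$ to $c_0$.\newline

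\noindent\emph{Step 1: the elements of $A\cap\K$ and $A\cap H$.} By indiscernibility there is a $\Delta$-embedding $f$ of $\Cal C_0=\langle Cc_1\rangle_\Delta$ that fixes $C$ and sends $c_1$ to $c_0$. Any finite tuple from $\kk_{\Cal C_0}$ can be written as $\tau(c_1,d)$, with $d$ from $C$ and $\tau$ a tuple of $\K$-valued terms. Let $u$ be a finite tuple from $A\cap\K$. For $r>1$ close enough to $1$, the sequence $(\tau(c_i,d))_{|i|<r}$ is indiscernible. By ($*$), it is $u$-indiscernible once the index $0$ is removed. As $\CODF_m$ is distal, $\tau(c_0,d)$ and $\tau(c_1,d)$ have the same type over $u$ in $\K$.

Thus $f|_{\kk_{\Cal C_0}}$ and the identity on $A\cap\K$ extend to a partial elementary map on the field $\kk$ generated by their domains. Since Presburger arithmetic is distal, the same argument applies to the group $M$ generated by $H_{\Cal C_0}$ and $A\cap H$. By Theorem \ref{thm:lifts}, $f$ extends to a $\Delta$-embedding of $\Cal C:=\Cal C_0(\kk,M)$ that is the identity on
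\[
\Cal B_0:=\langle C\cup(A\cap\K)\cup(A\cap H)\rangle_\Delta.
\]
We denote this extension by $f$ as well.\newline

\noindent\emph{Step 2: the remaining elements of $A$.} Call $\Cal B$ \emph{$V$-good} if it is a $V$-base with $\Cal B_0\subseteq\Cal B\subseteq\Cal A$, and some $V$-embedding of $\langle\Cal B\cup\Cal C\rangle_V$ extends $f$ and fixes $\Cal B$ pointwise. Such an embedding is unique, so the union of a chain of $V$-good bases is $V$-good. We show by induction on $\dim V$ that every maximal $V$-good base $\Cal B$ contains $A$. Since $\Cal B_0$ is $\Delta$-good, this will finish the proof.

We claim first that $\Cal B$ contains each $\alpha\in A$ that solves a quasi-linear $V$-equation over $\Cal B$. For $V=0$ this is Lemma \ref{lem:ql}(ii). Otherwise $J_V\alpha=F(J_W\beta)$, where $W$ is a hyperplane of $V$, $F$ is over $\Cal B$, and $\beta$ is from $A$. Now $\Cal B$ is $W$-good, so by induction it lies in a $W$-good base $\Cal B'\supseteq A$. Let $g$ be the associated $W$-embedding of $\Cal H=\langle\Cal B'\cup\Cal C\rangle_W$. By Lemma \ref{lem:core}, $(\Cal B')^V$ is a $V$-base. It contains $\Cal B$ and $\alpha$. By the same lemma, $g$ is a $V$-embedding on the $V$-base
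\[
\{t\in\Cal H^V:g(J_Vt)=J_Vg(t)\},
\]
which contains both $(\Cal B')^V$ and $\Cal C$. Hence $(\Cal B')^V$ is $V$-good, and the claim follows from maximality.

Suppose now that $a\in A\setminus\Cal B$. We verify the assumptions of Theorem \ref{thm:criterion} for $\Cal B$ and $\Cal E=\langle\Cal B\cup\Cal C\rangle_V$. Let $a'$ be a rescaling of $a$ over $\Cal B$. Then $a'\in A\setminus\Cal B$ and $\st(a')\in\Cal B_0$, which gives (i).

For (ii), let $z=Z(Y,s)$ be regular at $a'$, with $s\in\Cal E$. The family $s$ is obtained by $V$-operations from members of $\Cal B$ and members of $\Cal C$. The latter are obtained by $\Delta$-operations from $c_1$ and scalars in $\Cal B_0$. Let $s_j$ result from replacing $c_1$ by $c_j$ in this description, and put $z_j=Z(Y,s_j)$. If $|j|>1$, then $c_j$ lies in the $\Delta$-base $\Cal B_0$, so $z_j$ is a map over $\Cal B$.

Since $\Cal B\subseteq\Cal A$, we can write $s_j=\sigma(c_j,d)$ for one term $\sigma$ of $\Cal S$ and one finite tuple $d$ from $A$. The values at $J_Va'$ of $z_j$ and of each of its partial derivatives are then given by $\Cal L$-terms in $c_j,d,a'$. Choose $r$ as in ($*$) for $(d,a')$. For $0<|j|<r$, the map $z_j$ is regular at $a'$, and $|z_j(J_Va')|$ is weakly monotone in $j$. The intervals $(-r,-1)$ and $(1,r)$ lie on opposite sides of $1$. So one of them contains an index $j$ with
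\[
|z_j(J_Va')|\leq|z_1(J_Va')|=|z(J_Va')|.
\]
By Lemma \ref{lem:root}, there is $\alpha$ with $z_j(J_V\alpha)=0$ and $|a'-\alpha|\leq|z_j(J_Va')|$. This is an $\Cal L$-condition on $\alpha$ with parameters in $A$, so we can take $\alpha\in A$. By the same lemma, $(\alpha-\st(a'))/h\in A$ solves a quasi-linear $V$-equation over $\Cal B$. The claim now gives $\alpha\in\Cal B$. In particular $\alpha\neq a'$, and $\varepsilon=\lambda(a'-\alpha)\in A\cap H\subseteq\Cal B$ witnesses (ii).

By Theorem \ref{thm:criterion}, $\langle\Cal B\cup\{a\}\rangle_V$ is $V$-good. This contradicts the maximality of $\Cal B$.
\end{proof}

\section{Division rings}

We can now prove the main result. Let $m=2n$, and let $K_0\subseteq K$ be the field of common constants of the derivations.

\begin{thm}
$D_n$ is an ordered division ring with centre $K_0(\!(h)\!)$. It has infinite dimension over its centre, and it has a distal expansion.
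\end{thm}
\begin{proof}
The algebraic statements are classical, but we include the verification. The product \eqref{eq:star} is $K_0(\!(h)\!)$-bilinear, with identity $1$. By the Leibniz rule, both $(a*b)*c$ and $a*(b*c)$ are equal to
\[
\sum_{e,f,g\in\N^n}\frac{h^{|e|+|f|+|g|}}{e!\,f!\,g!}\,(\partial')^{e+f}(a)\cdot(\partial'')^{e}(\partial')^{g}(b)\cdot(\partial'')^{f+g}(c).
\]
The leading term of $a*b$ is the product of the leading terms of $a$ and $b$, so $D_n$ is an ordered ring. If $a$ has leading term $uh^k$, then $a*(u^{-1}h^{-k})=1-\epsilon$ with $\epsilon\in hO$. The geometric series in $\epsilon$, formed with $*$, inverts $1-\epsilon$. So every nonzero element has a right inverse, and $D_n$ is a division ring.

As $K$ is existentially closed, there are $x_1,\dots,x_{2n}\in K$ with $\partial_ix_i=1$ and $\partial_ix_j=0$ for $i\neq j$. For $1\leq i\leq n$ and $a\in D_n$,
\begin{equation}\label{eq:comm}
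x_i*a-a*x_i=h\,\partial_{n+i}a,\qquad a*x_{n+i}-x_{n+i}*a=h\,\partial_ia.
\end{equation}
Hence the centre is $K_0(\!(h)\!)$. The powers of $x_1$ with respect to $*$ are its ordinary powers. Applying powers of $\partial_1$ shows that they are linearly independent over the centre.

Finally, $(a,\mu)\mapsto a/\mu$ is a bijection onto $D_n$ from the $\Cal L$-definable set
\[
X=\{(a,\mu)\in O\times h^{\N}:\mu=1\text{ or }\st(a)\neq0\}.
\]
On $O$, the product $a*b$ is an analytic function of $(Ja,Jb)$, so it is given by an $\Cal L$-term. Moreover, $(a/\mu)*(b/\nu)=(a*b)/(\mu\nu)$. Thus the addition, multiplication and order of $D_n$ become $\emptyset$-definable on $X$. Indiscernibility in the full structure induced on $X$ is the same as indiscernibility in the sense of $T$. By Theorem \ref{thm:distal}, this structure is a distal expansion of $D_n$.
\end{proof}

\subsection*{Optimality} By Milliet's theorem \cite{Milliet}, there is no such example in positive characteristic, even with NIP weakened to $\mathrm{NTP}_2$. By \cite{HP}, a division ring of infinite dimension over its centre cannot have finite burden. So NIP cannot be strengthened to finite dp-rank in the main result. Distality need not pass to reducts, and we do not determine whether the pure ring $D_n$ is distal.

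\subsection*{Weyl fields} By \eqref{eq:comm}, the elements $x_i$ and $h^{-1}x_{n+i}$ satisfy the relations of the $n$-th Weyl algebra. That algebra is simple in characteristic zero, so $D_n$ contains it, together with its division ring of fractions. The product \eqref{eq:star} also makes $K(\sqrt{-1})(\!(h)\!)$ a division ring, which is definable on $X^2$. Its centre contains $K_0(\sqrt{-1})$, an algebraically closed field of cardinality at least $2^{\aleph_0}$, and hence a copy of $\mathbb C$. Therefore every complex Weyl field embeds in a division ring that has a distal expansion.

\end{document}
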